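# Robust timed parity games are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller wins a timed game *robustly* if, for some δ > 0, she wins even when her delays are perturbed by up to δ. For environments that choose their own delays, this problem was known to be decidable only for reachability objectives. Chatterjee, Henzinger and Prabhu left it open for parity objectives in 2008.

We prove that it is EXPTIME-complete. The result covers concurrent games with jitter, and turn-based games with any mixture of exact edges, conservative perturbations and excess perturbations. For automata with arbitrary exact and conservatively perturbed edges we prove PSPACE-completeness, which answers a question of Barbot, Busatto-Gaston, Dima and Oualhadj. We also show that the largest admissible perturbation can be compared exactly with a given rational.

## 1. Problem and results

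### 1.1 The games

A timed automaton has finitely many locations, clocks and edges. Each edge has a guard and a set of clocks to reset. Guards are Boolean combinations of atoms x ⋈ c and x − y ⋈ c, where ⋈ is a comparison and c is an integer written in binary. Clocks start at 0 and need not be bounded.

Locations carry priorities. The *parity condition* requires that the largest priority seen infinitely often be even. The players are Controller (she) and Environment (he). Fix δ > 0.

**Turn-based games.** Each location has an owner, and a player who cannot move loses. In his locations, Environment chooses a delay and an edge whose guard holds after that delay. In hers, Controller chooses an edge and a nominal delay d. Each of her edges has one of three modes.

* *Exact:* d ≥ 0 and the guard holds after d. The actual delay is d.
* *Conservative* [3]: d ≥ δ and the guard holds after every delay in [d−δ, d+δ]. Environment chooses the actual delay in this interval.
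* *Excess* [5]: d ≥ δ and the guard holds after d. Environment chooses the actual delay in [d−δ, d+δ], and the edge fires whether or not its guard still holds.

Controller wins an infinite play if it satisfies the parity condition.

**Concurrent games** [2]. Here edges have owners and locations have invariants. An edge is *available* after a delay if the invariant holds throughout the delay, the guard holds at its end, and the target invariant holds after the reset.

In each round Controller may propose one of her edges e and a delay d ≥ 0, such that e is available after every delay in [d, d+δ]. Her pure delays are modelled by self-loops. Environment then does one of the following:

* he lets e fire after a delay of his choice in [d, d+δ], in which case Controller is *blamed* for the round;
* he fires an available edge of his own after a delay of at most d+δ;
* he idles for at most d.

Controller may instead relinquish the round. Environment then fires an available edge of his own, or idles within the invariant.

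Controller wins if time diverges and the parity condition holds, or if time converges and she is blamed only finitely often. This is the standard treatment of Zeno behaviour [2, 12]. We have written the simultaneous moves sequentially, which is harmless because her move must work against every reply.

**The robust synthesis problem** asks whether Controller wins for some δ > 0. In all these games, decreasing δ can only help her.

### 1.2 Previous results

| Power of Environment | Semantics | Objective | Best previous result |
|---|---|---|---|
| Perturbs only | conservative | Büchi | PSPACE-complete [3] |
| Perturbs only | conservative, punctual edges exact | Büchi | PSPACE-complete [1] |
| Also resolves nondeterminism | conservative | Büchi | EXPTIME-complete [4] |
| Chooses delays, turn-based | excess | reachability | EXPTIME-complete [5] |
| Chooses delays, turn-based | conservative | reachability | EXPTIME-complete [6] |
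| Chooses delays, concurrent | jitter | parity | decidable for a *given* δ [2] |

Chatterjee, Henzinger and Prabhu [2] write: "The question of the *existence* of a non-zero jitter for which a game can be won with a bounded-robust strategy remains open." To my knowledge it has remained open, even for safety objectives.

Barbot et al. [1] ask for the case in which non-punctual edges may also be exact. The largest admissible perturbation has been approximated for safety games [7] and computed for a given lasso of an automaton [8].

### 1.3 New results

**Theorem 1.** Robust synthesis with parity objectives is EXPTIME-complete, both for concurrent games and for turn-based games with any mixture of modes. If Controller wins a game of size s robustly, then she wins for some δ ≥ 2^(−2^poly(s)). A doubly exponentially small δ can be necessary.

**Theorem 2.** Consider turn-based games in which Environment owns no location and each edge is exact or conservative. For these, robust synthesis with parity objectives is PSPACE-complete.

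**Theorem 3.** For a game as in Theorem 1, let δ\* be the supremum of the winning δ, or 0 if there is none. Given a rational r ∈ (0,1), one can decide in exponential time whether δ\* < r, δ\* = r or δ\* > r.

The core of the proof is a finite game in which Controller justifies, step by step, that certain intervals are long (Section 3). Its winning condition has the form used in size-change termination [11]. The idea of extracting a uniform bound from a finite-memory strategy is taken from Bojańczyk [9]; see [10] for a related use in register games. The new ingredients are the rules of this finite game and the two simulations showing that it is exact.

We use two standard facts.

* **(F1)** [13] A nondeterministic Büchi automaton with m states has an equivalent deterministic parity automaton with 2^O(m log m) states and O(m) priorities. Its states have polynomial-size descriptions, and its transitions are computable in polynomial time.
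* **(F2)** [14] Parity games with finitely many priorities are positionally determined, on arbitrary graphs. A game with N positions and k priorities can be solved, and a winning strategy found, in time N^O(k).

## 2. A common generalisation

A **margin game** G has finitely many states, each with an owner and a priority in {0,…,π}. It has n real-valued registers, all initially 0, and an integer bound M ≥ 1.

A transition is a tuple (q, z, g, q′). To take it, the owner of q assigns a new real value to the register z. The resulting valuation must satisfy the guard g, and any two registers must differ by at most M. A player who cannot move loses. Infinite plays are decided by the parity condition.

There are two kinds of atoms, with c ∈ ℤ and k a positive integer:

* *exact atoms* x − y ≥ c and x − y > c, which are closed under negation;
* *margin atoms* x − y ≥ c + kδ and x − y > c + kδ.

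Controller's guards are positive Boolean combinations of exact atoms and margin atoms. Environment's guards are positive Boolean combinations of exact atoms and *negated* margin atoms.

Write G(δ) for the game with a given value of δ. Decreasing δ gives Controller more moves and Environment fewer, so it can only help her. Let |G| be the length of the description of G.

**Theorem 4.** Whether Controller wins G(δ) for some δ > 0 is decidable in time (|G|·M)^poly(n,π). If she does, she wins for δ = 2^(−Λ), for some Λ ≤ (|G|·M)^poly(n,π).

Some restriction on the polarity of margin atoms is needed. With guards x − y = δ, registers can store counters as multiples of δ. The question then encodes the halting problem, as in [16].

## 3. The core: gap games

A **gap game** has a set X of n registers with values in [0,1]. Two of them, **0** and **1**, are constants with those values. The others start at 0. For a valuation ν, put

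λ(x,y) = ν(y) − ν(x).

There is a finite set Q of states, with priorities in {0,…,π}. Each state is of one of four types.

* *Choice:* its owner picks one of its successors, of which there is at least one.
* *Test (x,y):* the successor depends on whether ν(x) < ν(y).
* *Demand (x,y):* Controller loses unless λ(x,y) ≥ δ. If she does not lose, play moves to the unique successor.
* *Assign z:* its owner gives the non-constant register z any value in [0,1], and play moves to the unique successor.

Infinite plays are decided by the parity condition.

**Proposition 5.** Whether Controller wins a gap game for some δ > 0 is decidable in time (2|Q|)^poly(n,π). If she does, she wins for δ = 2^(−Λ), for some Λ ≤ |Q|·2^poly(n,π).

### 3.1 The certificate game

We define a finite game H that does not mention δ. Its main positions are triples (q, ≼, K), where q ∈ Q, ≼ is a total preorder on X, and K is a set of pairs (x,y) with x ≺ y. The pairs in K are called *claims*. A claim (x,y) should be read as "the interval from x to y is long".

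Initially, ≼ is the order of the initial valuation, and K = {(x,**1**) : x ≠ **1**}. Each round produces a new main position and a set of *links* from old claims to new claims. A link is either *plain* or *marked*.

Choice states are played as before, and tests are evaluated using ≼. At a demand (x,y), Controller loses unless (x,y) ∈ K. In these three cases every claim is kept, with a plain link to itself.

At a state that assigns z, put Y = X∖{z}. Claims that mention z are dropped. All other claims are kept, each with a plain link to itself. In the rules below, K denotes the set of kept claims. The owner now chooses the place of z in the order of Y, which determines the new preorder.

**Copy.** Suppose z is made equal to some a ∈ Y. Each (x,a) ∈ K yields a claim (x,z), and each (a,y) ∈ K yields a claim (z,y). The corresponding links are plain.

Otherwise z is placed strictly between some a ≺ b in Y that have no element of Y strictly between them. Put

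A = {x ∈ Y : x ≼ a},  B = {y ∈ Y : b ≼ y}.

**Insertion by Controller.** She chooses sets L ⊆ A and R ⊆ B, possibly empty, such that

(L × B) ∪ (A × R) ⊆ K.

She obtains the claims (x,z) for x ∈ L and (z,y) for y ∈ R. All of the following links are created:

* plain links (x,b) → (x,z) for x ∈ L, and (a,y) → (z,y) for y ∈ R;
* marked links (x,y) → (x,z) and (x,y) → (z,y) for (x,y) ∈ L × R.

**Insertion by Environment.** He colours each claim in A × B *left* or *right*. Controller then selects any subset of the following links, and obtains their targets as claims:

* plain links (x,a) → (x,z) for (x,a) ∈ K, and (b,y) → (z,y) for (b,y) ∈ K;
* marked links (x,y) → (x,z) for left claims (x,y);
* marked links (x,y) → (z,y) for right claims (x,y).

A *thread* is a sequence of links from consecutive rounds, each starting at the claim where the previous one ends. Controller wins an infinite play of H if it satisfies the parity condition and **no thread has infinitely many marked links**.

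### 3.2 From real strategies to certificates

**Lemma 6.** If Controller wins the gap game for some δ > 0, then she wins H.

*Proof.* We may assume δ ≤ 1. Let σ be a winning strategy. While playing H, Controller builds a shadow play of the gap game that is consistent with σ and has the same state and the same order of registers. For the shadow valuation ν and x ≼ y, put

h(x,y) = ⌊λ(x,y)/δ⌋.

She maintains two properties:

1. The claims are exactly the pairs with h ≥ 1.
2. The value h does not increase along any link, and it strictly decreases along marked links.

Property 1 holds initially. Choices, tests and copies are transferred directly between the two plays, and they preserve both properties. Since σ is winning, every demand is met in the shadow play. By property 1 it is also met in H. It remains to treat insertions.

*Insertion by Controller.* Suppose σ chooses a value t with ν(a) < t < ν(b). Controller takes

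L = {x ∈ A : t − ν(x) ≥ δ},  R = {y ∈ B : ν(y) − t ≥ δ}.

Every pair in (L × B) ∪ (A × R) has length at least δ, so the move is legal. Property 1 is preserved by the choice of L and R. Every new link leads from an interval to a subinterval. For a marked link, the subinterval is shorter by at least δ. This gives property 2.

*Insertion by Environment.* Environment has chosen a, b and a colouring. We must choose a value for him in the shadow play. For x ∈ A and y ∈ B, define

α_x = max( {h(x,a)+1} ∪ {h(x,y′) : (x,y′) is a left claim} ),

β_y = max( {h(b,y)+1} ∪ {h(x′,y) : (x′,y) is a right claim} ).

These integers are at least 1. For every (x,y) ∈ A × B,

α_x + β_y ≥ h(x,y) + 1.  (1)

Indeed, if (x,y) is a claim, then it has a colour, so one of the two summands is at least h(x,y). If it is not a claim, then h(x,y) = 0.

We want a value t such that

ν(a) < t < ν(b),  t < ν(x) + δα_x for all x ∈ A,  t > ν(y) − δβ_y for all y ∈ B.

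It suffices to check that each lower bound is smaller than each upper bound. There are four cases:

* ν(a) < ν(b), because a ≺ b;
* ν(a) < ν(x) + δα_x, because α_x ≥ h(x,a)+1;
* ν(y) − δβ_y < ν(b), because β_y ≥ h(b,y)+1;
* ν(y) − δβ_y < ν(x) + δα_x, by (1).

Give z such a value t in the shadow play. Then h(x,z) < α_x for every x ∈ A. For each x with h(x,z) ≥ 1, Controller selects one link as follows.

* If α_x = h(x,a)+1, then 1 ≤ h(x,z) ≤ h(x,a). So (x,a) is a claim, and she selects the plain link from it.
* Otherwise α_x = h(x,y) for some left claim (x,y). Then h(x,z) < h(x,y), and she selects the marked link from that claim.

She treats the pairs (z,y) symmetrically. Both properties are preserved.

The two plays visit the same states, so the parity condition holds. By property 2, every thread has at most 1/δ marked links. ∎

### 3.3 Solving the certificate game

Label each round by its priority and its set of links. Treat a failed demand as a move to a sink of odd priority.

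The label sequences that Controller loses are recognised by a nondeterministic Büchi automaton with O(n²+π) states. It guesses either a thread with infinitely many marked links, or an odd priority that is the largest one seen infinitely often.

Determinise this automaton by (F1), complement it, and take its product with H. This gives a parity game H⁺ with the same winner as H. It has N ≤ |Q|·2^poly(n,π) positions and O(n²+π) priorities. By (F2), it can be solved in time (2|Q|)^poly(n,π).

**Lemma 7.** If Controller wins H, she has a winning strategy under which every thread has at most Nn² marked links.

*Proof.* Take a positional winning strategy in H⁺. Suppose some consistent play has a thread with more than Nn² marked links. Then two of these links start at the same claim and at the same position of H⁺.

Repeat forever the part of the play between these two positions. The resulting play is consistent with the strategy. Repeating the corresponding part of the thread gives a thread with infinitely many marked links, a contradiction. ∎

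### 3.4 From certificates to real strategies

**Lemma 8.** If Controller wins H, then she wins the gap game for δ = 2^(−Nn²−1).

*Proof.* While playing the gap game, Controller builds a shadow play of H using the strategy of Lemma 7. Again the two plays have the same state and the same order of registers.

For a current claim e, let ρ(e) be the largest number of marked links on a thread ending at e. For the initial claims, ρ = 0. Put

w(e) = 2^(−ρ(e)−1).

By Lemma 7, w(e) ≥ δ. Along a link e → e′ we have w(e′) ≤ w(e), and if the link is marked then w(e′) ≤ w(e)/2. Controller maintains the invariant

λ(e) > w(e) for every claim e.  (2)

Initially λ(e) = 1 and w(e) = 1/2. Kept and copied claims preserve (2), so only insertions need attention.

*Insertion by Environment.* He chooses a real value t. In the shadow play, colour a claim (x,y) ∈ A × B left if t − ν(x) ≥ ν(y) − t, and right otherwise.

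Every new claim is the target of a selected link. If that link is plain, the new interval contains its source. If it is marked, the new interval is at least half as long as its source. In both cases (2) holds for the new claim.

*Insertion by Controller.* Her shadow strategy chooses a, b, L and R, and these determine the new values of w. She needs a value t such that

ν(a) < t < ν(b),  t > ν(x) + w(x,z) for all x ∈ L,  t < ν(y) − w(z,y) for all y ∈ R.

Again each lower bound is smaller than each upper bound:

* ν(a) < ν(b);
* for x ∈ L, the plain link gives λ(x,b) > w(x,b) ≥ w(x,z);
* for y ∈ R, the plain link gives λ(a,y) > w(a,y) ≥ w(z,y);
* for (x,y) ∈ L × R, the two marked links give λ(x,y) > w(x,y) ≥ w(x,z) + w(z,y).

She plays such a value t, and (2) is preserved.

The shadow play is winning, so every demanded pair is a claim. By (2), its length exceeds δ. The parity condition holds because the two plays visit the same states. ∎

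Lemmas 6 and 8, together with the bounds of Section 3.3, prove Proposition 5.

## 4. Proof of Theorem 4

**Step 1: simplifying the margin atoms.** Write the value of each register x as i(x) + f(x), with i(x) ∈ ℤ and f(x) ∈ [0,1). For an atom that compares x − y with c, put

D = x − y − c,  j = i(x) − i(y) − c.

Then D = j + f(x) − f(y). Once j is known, an exact atom is either constant or a comparison between f(x) and f(y).

Define a predicate Far_δ, depending on j:

| j | Far_δ |
|---|---|
| j ≥ 2 | true |
| j = 1 | f(x) ≥ δ or 1 − f(y) ≥ δ |
| j = 0 | f(x) − f(y) ≥ δ |
| j < 0 | false |

For 0 < δ ≤ 1, checking the four cases gives

D ≥ 2δ ⟹ Far_δ ⟹ D ≥ δ.  (3)

Let G′(δ) be the game in which every margin atom is replaced by its predicate Far_δ. Let κ bound the coefficients k in G. Margin atoms occur positively in Controller's guards and negatively in Environment's. Hence (3) gives, for δ ≤ 1:

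* if Controller wins G(δ), then she wins G′(δ/2);
* if Controller wins G′(δ), then she wins G(δ/(κ+1)).

**Step 2: simulating G′ by a gap game.** The registers of the gap game hold the fractional parts. Its state stores the state of G and the integer parts up to a common shift. There are at most (M+1)ⁿ such vectors of integer parts.

To simulate a move, the owner chooses a transition and an integer part within M of the other integer parts. The owner then assigns the fractional part. A state without transitions becomes a sink that is losing for its owner.

Let ψ say that the move was legal: the new fractional part is less than 1, all differences are at most M, and the guard of G′ holds. The opponent may now either continue or challenge the move. After a challenge, Controller must establish ψ if she made the move, and ¬ψ if Environment made it.

By the polarity restriction, the formula she must establish is a positive Boolean combination of order comparisons and inequalities λ(x,y) ≥ δ. Here x and y may be **0** or **1**. The formula is evaluated by the usual game. Controller resolves disjunctions and Environment resolves conjunctions. A leaf is a test or a demand, followed by a winning or losing sink. She wins this subgame exactly when the formula is true.

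Thus an illegal move loses to a challenge, and a challenge to a legal move loses as well. Give the auxiliary states priority 0. Then Controller wins this gap game with parameter δ if and only if she wins G′(δ).

The gap game has n+2 registers and poly(|G|)·(M+1)^O(n) states. Proposition 5 completes the proof. ∎

## 5. Timed games are margin games

We prove the upper bounds of Theorem 1. We may assume δ ≤ 1.

**Time divergence.** For concurrent games we use the standard encoding [2, 12]. Add a clock that is reset at the end of each round in which it has reached 1, and call such a round a *tick*. Time diverges exactly when there are infinitely many ticks.

Give a tick the priority 2 plus the largest location priority seen since the previous tick. Give any other round priority 1 if Controller is blamed, and 0 otherwise. This parity condition expresses her objective.

**Bounding clocks and delays.** Let C ≥ 1 bound the absolute values of all constants. Call a clock *expired* if its value exceeds C. Call two valuations *equivalent* if they have the same expired clocks, agree on all other clocks, and satisfy the same atoms x − y ⋈ c of the automaton.

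Equivalent valuations satisfy the same guards. Equivalence is preserved by delays and resets. Moreover, from a given valuation, all delays greater than C lead to equivalent valuations. We may therefore restrict Controller's nominal delays to at most C+2, and Environment's delays to at most C+3.

**Registers and states.** The registers hold absolute times:

* u is the time at which the current round starts;
* p is the nominal firing time, and s is the actual firing time;
* r_x is the time at which clock x was last reset, or equals u if x is expired.

During a round, all registers lie in [u−C, u+C+3]. We take M = 2C+3.

The state stores the location, the set of expired clocks and the truth values of the atoms x − y ⋈ c. In concurrent games it also stores the largest priority since the last tick.

Given the state, the statement "guard g holds at time t" is a Boolean combination g(t) of exact atoms. So is the statement "edge e is available at time t". For the latter, eliminate the quantifier over intermediate times using disjunctive normal form and Fourier–Motzkin elimination, at exponential cost.

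**Rounds.** Controller chooses an edge e with guard g and assigns p ≤ u+C+2. Environment then assigns s. The constraints are as follows.

| Mode | Controller's guard | Environment's options |
|---|---|---|
| exact | p ≥ u and g(p) | s = p |
| excess | p ≥ u+δ and g(p) | p−δ ≤ s ≤ p+δ |
| conservative | p ≥ u+δ | p−δ ≤ s ≤ p+δ; Controller loses if g(s) fails |
| concurrent | p ≥ u | (i) fire e with p ≤ s ≤ p+δ; Controller loses if e is unavailable at s. (ii) Fire an available edge of his own with u ≤ s ≤ p+δ. (iii) Idle with u ≤ s ≤ p. |

In his own locations, or after Controller relinquishes, Environment chooses his action and s ∈ [u, u+C+3] subject to exact guards. At the end of each round, deterministic transitions with exact guards update the state. They then copy s into u, into p, and into r_x for each reset or expired clock x.

If Controller makes an illegal proposal in the last two rows, Environment wins at once. Legal proposals have exactly the outcomes they have in the timed game. Hence, for every δ ≤ 1, she wins the timed game if and only if she wins this register game.

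The parameter δ occurs only in Controller's atom p − u ≥ δ and in Environment's atoms s − p ≤ δ and p − s ≤ δ. The first is a margin atom, and the other two are negated margin atoms. So this is a margin game.

Its size and its bound M are at most exponential in the size of the timed game, while n and π are polynomial. Theorem 4 gives the exponential-time algorithm and the bound on δ. ∎

**Other conventions.** The upper bound does not depend on the details fixed in Section 1.1. Letting Environment idle until d+δ changes one guard in the table. Other rules for blame in simultaneous moves, or for Environment's deadlocks, are expressible with exact atoms. A given rational response time for Controller requires one more clock.

## 6. Proof of Theorem 2

Hardness already holds when all edges are exact [15]. For the upper bound, we remove Environment from the game altogether.

Consider an ordinary run of the automaton, with firing times 0 = t₀ ≤ t₁ ≤ …. Index 0 counts as a reset of every clock. Before step k, call an index j < k *live* if j = k−1, or if j is the last reset of a clock that is not expired after step k−1.

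Call the run *ε-separated* if, whenever step k uses a conservative edge,

dist(t_k − t_j, ℤ) ≥ ε for every live j.

**Lemma 9.** Controller wins for some δ > 0 if and only if, for some ε > 0, there is an infinite ε-separated run satisfying the parity condition.

*Proof.* Suppose she wins with some δ ≤ 1/2. Let m be the number of clocks, and put ε = δ/(2m+2). At a conservative edge, Environment chooses from an interval of length 2δ ≤ 1. There are at most m+1 live indices, and each excludes a subset of this interval of measure at most 2ε. The total excluded measure is at most δ. So he can always choose a separated time, and the resulting play is the required run.

Conversely, take such a run and put δ = ε/3. Controller follows its edges. Let s_j denote the actual firing times. For all live i and j and all c ∈ ℤ, she maintains

|s_j − t_j| ≤ δ and sign(s_i − s_j − c) = sign(t_i − t_j − c).  (4)

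It suffices to extend (4) to each new index k. By induction, the two runs then satisfy the same atoms at every step and have the same expired clocks.

*Conservative edge.* She aims at the absolute time t_k. Her nominal delay is t_k − s_{k−1} ≥ ε − δ ≥ δ. For every s_k within δ of t_k and every live j, the differences s_k − s_j and t_k − t_j differ by at most 2δ < ε. So (4) holds for every perturbation, and hence so does the guard.

*Exact edge.* By (4), the assignment t_j + c ↦ s_j + c, for live j and c ∈ ℤ, is well defined and strictly increasing. Extend it by linear interpolation to a strictly increasing map φ: ℝ → ℝ. This map moves each point by at most δ. She plays s_k = φ(t_k), which is at least s_{k−1} and satisfies (4). ∎

In a separated run, a delay greater than C+2 can be shortened by an integer so that it lies in (C+1, C+2]. Separation of s from a register r is expressed by

⋁_{0 ≤ c ≤ M} ( s − r ≥ c + ε ∧ r − s ≥ −c − 1 + ε ).

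So the encoding of Section 5 expresses the condition of Lemma 9 as a margin game, with parameter ε, in which Controller owns every state.

In the reduction of Section 4, we can now require her to establish legality after every move. She checks conjuncts one after another and then continues the play. The resulting gap game gives Environment no choices, and hence neither does H⁺.

The positions of H⁺ have polynomial-size descriptions. Its edges can be recognised in polynomial space, using (F1). Controller wins exactly when H⁺ has a reachable cycle whose largest priority is even. Such a cycle can be guessed step by step in polynomial space, and Savitch's theorem completes the proof. ∎

By enumerating subsets of edges, one can also find in polynomial space a smallest set of edges that must be made exact for the automaton to become robustly controllable. This solves a natural form of the repair problem raised in [1].

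## 7. Proof of Theorem 3

Let G be the margin game of Section 5.

First, δ\* > r if and only if Controller wins G(r+ε) for some ε > 0. After time is rescaled by the denominator of r, the family G(r+ε) is a margin game in the rescaled parameter ε. Theorem 4 applies.

Second, by monotonicity and determinacy (F2), δ\* < r if and only if Environment wins G(r−ε) for all sufficiently small ε > 0. In that game,

x − y ≥ c + kr − kε ⟺ ¬( y − x > −(c+kr) + kε ),

and similarly for strict atoms. So margin atoms become negated margin atoms in ε, and conversely. Exchange the players, add 1 to every priority, and rescale. The result is again a margin game, and Theorem 4 applies.

Rescaling multiplies M by the denominator of r, so both tests take exponential time. If both answers are negative, then δ\* = r. ∎

## 8. Lower bounds

The following two propositions complete the proof of Theorem 1. Both use games without invariants, with an absorbing goal location of priority 2. All other locations have priority 1. Turn-based hardness is known [5, 6]; we give one proof that also covers concurrent games.

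**Proposition 10.** Robust synthesis is EXPTIME-hard for concurrent games, and for turn-based games in each mode.

*Proof.* Fix an alternating linear-space machine with an EXPTIME-complete language [17]. Its computation is a game on vectors of m bits, where m is linear in the input length. In each phase, Environment chooses a bit and then Controller chooses a bit. Each bit of the next vector depends on these two choices and on a bounded number of old bits. Controller wins if a designated bit becomes 1.

We use clocks t, x₁,…,x_m and y₁,…,y_m. At the start of a phase, t and all y_i are 0. Bit i is encoded by x_i ∈ (3,4) if it is 1, and by x_i ∈ [0,1) if it is 0.

Environment announces his bit at t = 0. In the turn-based game he does so in a location of his own. In the concurrent game he does so by firing, or not firing, an edge.

All of Controller's edges outside the goal require 3 < t < 4. In this window, bit i is 1 if x_i > 6 and 0 if x_i < 5, so her guards can read it. Along a path of polynomially many edges, she chooses her bit and resets y_i exactly when the new bit i is 0.

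The last edge goes to the goal if the designated bit has become 1. Otherwise it resets t and all x_i, and the next phase starts with the roles of x and y exchanged. The first phase writes the initial vector.

Suppose Controller wins the bit game. She spaces her edges evenly inside the window, which succeeds for small δ. If Environment idles, she proposes the same absolute firing time again. If he does this forever, time converges and she is not blamed. At the goal she loops in the turn-based game, and relinquishes in the concurrent game.

Suppose Environment wins the bit game. He follows his winning strategy, lets her proposals fire unperturbed, and idles for one time unit whenever she relinquishes. The goal is never reached. In the concurrent game, either time diverges or she is blamed infinitely often. So she loses. ∎

**Proposition 11.** For every m there is a game of size O(m), with four clocks, that Controller wins for some δ > 0 but for no δ ≥ 2^(−2^m). This holds for the conservative, excess and concurrent semantics.

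*Proof.* Put T = 2^m and I₋₁ = (−1,0). In phase k = 0, 1, …, Controller fires three edges at times a_k ≤ c_k ≤ b_k. The guards require these times to lie in I_{k−1} + 1. Without delay, Environment then selects I_k = (a_k, c_k) or I_k = (c_k, b_k), announcing his choice as in the previous proof.

Three clocks implement this, with their roles recorded in the location. The first edge checks that the clock of the left endpoint exceeds 1, and resets it. The second edge resets the unused clock. The third edge checks that the clock of the right endpoint is less than 1, and resets it.

A fourth clock is never reset. It supplies the guards of phase 0, and it directs the third edge to the goal once its value exceeds T. Phase k takes place within (k, k+1), so the goal is entered in phase T.

Let Environment always select the shorter interval. Then |I_{T−1}| ≤ 2^(−T). He can also ensure b_T − c_T ≥ δ, by applying no perturbation in the turn-based games and maximal jitter in the concurrent game. So Controller needs δ < 2^(−T).

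Conversely, take δ = 8^(−T)/16, and let her aim at the three quartile points of I_{k−1} + 1. By induction, for k ≤ T,

|I_k| ≥ |I_{k−1}|/4 − 2δ ≥ |I_{k−1}|/8.

All her moves are legal, and she reaches the goal. ∎
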